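# Overlapping Pfaffians, One Row at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanner's formula for a Pfaffian times one of its subpfaffians is linear in one row of the matrix. We prove it by testing that row in two ways, neither of which involves any cancellation between terms of the formula. The same test gives Wenzel's generalization. The note ends with a comparison of the known proofs.

## 0. Definitions

We use the notation of Knuth [8]. The *entries* $f[xy]$, where $x$ and $y$ are letters, lie in a commutative ring and satisfy
$$f[xy]=-f[yx],\qquad f[xx]=0.\tag{0.0}$$
The *Pfaffian* of a word of even length is
$$f[x_1\ldots x_{2n}]=\sum \operatorname{sgn}(\pi)\,f[x_{\pi(1)}x_{\pi(2)}]\cdots f[x_{\pi(2n-1)}x_{\pi(2n)}],\tag{0.1}$$
with one permutation $\pi$ chosen for each way of splitting $\{1,\ldots,2n\}$ into pairs. By (0.0) the choice is immaterial. The empty word has Pfaffian 1.

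Let $\gamma\backslash\delta$ denote $\gamma$ with the letters of $\delta$ deleted, and read $\alpha\beta\backslash\delta$ as $\alpha(\beta\backslash\delta)$. Let $s(\gamma,\delta)$ be the sign of the permutation that brings $\delta$ to the front of $\gamma$, leaving the other letters in order. It is taken to be 0 if either word repeats a letter or if $\delta$ has a letter outside $\gamma$.

An identity between integer polynomials in the entries holds over every commutative ring once it holds for indeterminates. So, except in Section 2, we take the entries to be independent indeterminates over the integers, subject only to (0.0).

We need two facts, both read off from (0.1). First, interchanging two letters negates every term. Hence
$$f[\gamma]=0\quad\text{if $\gamma$ repeats a letter.}\tag{0.2}$$
Second, let $x$ be a letter of a word $\gamma$ with distinct letters. Each term of $f[\gamma]$ pairs $x$ with exactly one letter $z$. If we list this pair first, the other pairs run through the matchings of $\gamma\backslash xz$. Thus $f[\gamma]$ is a linear form in the entries $f[xz]$, and
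$$\text{the coefficient of $f[xz]$ in $f[\gamma]$ is }\ s(\gamma,xz)\,f[\gamma\backslash xz].\tag{0.3}$$

## 1. The basic identity

The main result of [8] is the following formula of Tanner [10].

**Theorem.** *If $\alpha$ and $\beta$ are words of even length and $x\in\beta$, then*
$$f[\alpha]\,f[\alpha\beta]=\sum_y s(\beta,xy)\,f[\alpha xy]\,f[\alpha\beta\backslash xy].\tag{1.0}$$

**Proof.** If $\alpha\beta$ repeats a letter, so does one of the words $\beta$, $\alpha xy$, $\alpha\beta\backslash xy$, and every term is zero. Assume then that the letters are distinct. In each product $x$ occurs in just one Pfaffian, so the left side minus the right side has the form
$$D=\sum_{z\in\alpha\beta\backslash x}c_z\,f[xz],$$
where the polynomials $c_z$ do not involve $x$.

*Step 1.* Let $z\in\beta$. On the right, $f[xz]$ occurs only in the term $y=z$. By (0.3) its coefficient on each side is $s(\beta,xz)\,f[\alpha]\,f[\alpha\beta\backslash xz]$, since moving the pair $xz$ past $\alpha$ costs no sign. Hence $c_z=0$.

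*Step 2.* Let $a\in\alpha$, and replace $x$ by $a$; that is, substitute $f[az]$ for $f[xz]$, for all $z$. Then $f[\alpha\beta]$ and every $f[\alpha xy]$ vanish by (0.2), so $D$ becomes 0. Hence
$$\sum_{z\in\alpha}f[az]\,c_z=0\qquad\text{for all }a\in\alpha.\tag{1.1}$$

*Step 3.* The determinant of the square system (1.1) is a nonzero polynomial: as $|\alpha|$ is even, its matrix can be specialized to a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So the remaining $c_z$ are zero too, and $D=0$. ∎

For example, if $\alpha=ab$, Step 1 leaves $D=c_a\,f[xa]+c_b\,f[xb]$. Step 2 then says that $f[ab]\,c_b=0$ and $f[ba]\,c_a=0$, however long $\beta$ may be.

The entries were indeterminates, so (1.0) holds over every commutative ring, whether or not $f[\alpha]$ vanishes there.

## 2. Application to closed forms

Knuth [8, §4] deduces the following criterion from the case $|\beta|=4$ of (1.0). His induction becomes slightly shorter if we take $|\alpha|=2$ instead.

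**Corollary.** *Let the entries lie in a field, and put $p[x_1\ldots x_n]=\prod_{i<j}f[x_ix_j]$. If $f$ and $p$ agree on all words of length 4, they agree on all words of even length.*

**Proof.** Lengths 0 and 2 are trivial. Take a word of even length $n\ge6$, and assume the result for shorter words. If the word repeats a letter, or if all its entries vanish, then $f$ and $p$ are both zero. Otherwise, since both change sign when adjacent letters are interchanged, we may write the word as $ab\beta$ with $f[ab]\ne0$.

Put $u(\delta)=\prod_{y\in\delta}f[ay]\,f[by]$, so that $p[ab\delta]=f[ab]\,u(\delta)\,p[\delta]$. By induction, $f[ab\delta]=f[ab]\,u(\delta)\,f[\delta]$ for even words $\delta$ shorter than $\beta$. For any $x\in\beta$, (1.0) and (0.3) now give
$$\begin{aligned}
f[ab]\,f[ab\beta]&=f[ab]^2\,u(\beta)\sum_y s(\beta,xy)\,f[xy]\,f[\beta\backslash xy]\\
&=f[ab]^2\,u(\beta)\,f[\beta]=f[ab]\,p[ab\beta].
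\end{aligned}\tag{2.0}$$
Divide by $f[ab]$. ∎

## 3. Generalization of the basic identity

The three steps also prove Wenzel's identity [11], in the form given in [8, (5.0)]. Let $\alpha\beta\gamma$ have distinct letters, let $|\alpha\beta|$ and $|\alpha\gamma|$ be even, and let $x\in\beta$. Then
$$\begin{aligned}
f[\alpha\beta]\,f[\alpha\gamma]={}&\sum_y s(\beta,xy)\,f[\alpha\beta\backslash xy]\,f[\alpha\gamma xy]\\
&+\sum_y s(\beta,x)\,s(\gamma,y)\,f[\alpha y\beta\backslash x]\,f[\alpha x\gamma\backslash y].
\end{aligned}\tag{3.0}$$

Again write the difference of the two sides as $\sum_z c_z\,f[xz]$. If $z\in\beta$, the entry $f[xz]$ is absent from the second sum and occurs in the first only for $y=z$. Its coefficient on each side is $s(\beta,xz)\,f[\alpha\beta\backslash xz]\,f[\alpha\gamma]$, so $c_z=0$.

Next replace $x$ by a letter $a$ of $\alpha\gamma$. The first sum vanishes by (0.2). If $a\in\alpha$, so does everything else. If $a\in\gamma$, the second sum retains only the term $y=a$, namely
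$$s(\beta,x)\,f[\alpha a\beta\backslash x]\;\cdot\;s(\gamma,a)\,f[\alpha a\gamma\backslash a].$$
Here the first half is $f[\alpha\beta]$ with $x$ replaced by $a$, and the second half is $f[\alpha\gamma]$. So the two sides agree in this case also.

We have obtained (1.1) with the even word $\alpha\gamma$ in place of $\alpha$, and Step 3 completes the proof.

## 4. A brief history of the proofs

According to the account in [8], Tanner reached (1.0) by induction in 1878, Zajączkowski derived it from a theorem of Jacobi on determinants, and Brill [1] obtained it from an expansion into complementary subpfaffians. Knuth's own proof superimposes two matchings, exchanges their edges along an alternating path, and follows the signs through two cases. Hamel [6] and Fulmek [5] carried that method further. Dress and Wenzel [4] proved (3.0) by exterior algebra.

The shortest earlier proof that I know goes through a more general relation, found in the work of Ohta [9]. For words $\delta$ and $\varepsilon$ of odd length,
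$$\sum_y s(\delta,y)\,f[\delta\backslash y]\,f[y\varepsilon]+\sum_z s(\varepsilon,z)\,f[\varepsilon\backslash z]\,f[z\delta]=0.\tag{4.0}$$
One expands $f[y\varepsilon]$ and $f[z\delta]$ along their first rows and checks that the two double sums cancel. One then takes $\delta=\alpha x$ and $\varepsilon=\alpha\beta\backslash x$, discards the terms with repeated letters, and reorders the surviving words to obtain the signs in (1.0). Ishikawa and Wakayama [7, §2] give this derivation.

That argument and ours both start from (0.2) and (0.3), but Section 1 needs no auxiliary identity, no double sum, and no sign calculation beyond moving one pair of letters. Step 1 compares a single term with a single term, and Step 2 compares zero with zero. The complicated coefficients $c_z$, those with $z\in\alpha$, are never written out. In exchange we use the fact that a square homogeneous system with nonzero determinant has only the zero solution. We also give up the explicit pairing of terms that Knuth's proof supplies.

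Another standard route assumes that the matrix on $\alpha$ is invertible and passes to its Schur complement, as Brualdi and Schneider [2] do for determinants. Step 3 shares with it the appeal to generic nonsingularity. It does not need the congruence rule $\operatorname{Pf}(B^TAB)=\det B\,\operatorname{Pf}A$, the Pfaffian of a block diagonal matrix, or the entries of the complement.

The devices used here are old. Making two letters equal is already a step in Brill's proof. Checking a multilinear identity on simple rows is familiar from the theory of determinants; for a recent use with Pfaffians, see [3, §3]. What this note contributes is the observation that unit rows at the letters of $\beta$, together with the rows of $\alpha$, settle (1.0) at sight. I have not found that argument in the literature.
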